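# The complexity of the Schläfli function and of the intrinsic volumes of a simplex

Claude

*Autonomous unpublished manuscript*

**Contents**

1. Introduction
2. Permanents and Taylor coefficients
3. Main construction
4. The Schläfli formula and the upper bound
5. Intrinsic volumes of Euclidean simplices
6. Hyperbolic simplices and Aomoto polylogarithms

**Summary.** We prove that computing the volume of a spherical simplex, or equivalently a Gaussian orthant probability, is #P-hard. Under the exponential time hypothesis the problem has complexity $2^{\Theta(d)}$ in dimension $d$. The same holds for the mean width of a Euclidean simplex. We also obtain hardness results for its other intrinsic volumes, for the volume of a hyperbolic simplex and for the Aomoto polylogarithm. The main tool is a formula expressing the hafnian by a Gaussian integral taken at a complex zero of the complementary error function.

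## 1 Introduction

The volume of a Euclidean simplex is a determinant. The volume of a spherical simplex is a transcendental function, first studied by Schläfli [S]. Let me recall its integral presentation.

Let $v_1,\dots,v_d$ be a basis of $\mathbb R^d$ with Gram matrix $A$. Set
$$
Z(A):=\int_{\mathbb R_+^d}e^{-x^TAx/2}\,dx,\qquad \alpha(A):=\frac{\sqrt{\det A}}{(2\pi)^{d/2}}\,Z(A).
$$
Then $\alpha(A)$ is the *solid angle* of the cone spanned by the $v_i$, i.e. the volume of the spherical simplex cut out by this cone divided by the volume of the sphere. It is also the *orthant probability*
$$
\alpha(A)=\mathbb P(X_1\ge0,\dots,X_d\ge0)
$$
of a centered Gaussian vector $X$ with covariance matrix $A^{-1}$.

Many ways to compute $\alpha(A)$ have been proposed: power series in $\binom d2$ variables [A1], [R], differential equations [P], [KT], and Monte Carlo integration [G]. For special simplices there are one-dimensional integral formulas, see [KS]. Since the integrand is log-concave, a randomized algorithm achieves relative error $\varepsilon$ in time polynomial in the size of the input and $1/\varepsilon$ [AK]. For a general simplex, however, the cost of each of these methods is exponential either in the dimension or in the number of digits.

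**Problem.** Can one compute the volume of a spherical simplex in time polynomial in the size of the input and the number of digits?

In this paper we show that this is impossible unless every function in #P is computable in polynomial time. Our results are the following.

1) *Solid angles.* Computing $\alpha(A)$ is #P-hard, even for $A$ close to the identity matrix and $O(d)$ digits. It can be done in time $2^d$ times a polynomial. Under the exponential time hypothesis $2^d$ cannot be replaced by $2^{o(d)}$. Under its randomized version no approximation algorithm can reduce the dependence on $\varepsilon$ to $\varepsilon^{-o(1)}$ (theorems 3.4 and 4.1).

2) *Intrinsic volumes.* The same assertions hold for the mean width of a Euclidean $d$-simplex, and so for the expected maximum of a Gaussian vector. The intrinsic volume $V_{d-c}$ of a simplex is computable in polynomial time for fixed $c$. It is #W[1]-hard in the parameter $c$, and #P-hard in the range $d^{\delta}\le c\le d-1$ for any fixed $\delta>0$ (theorems 5.1, 5.3 and 5.4).

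3) *Other integrals over a simplex.* Computing the volume of a compact hyperbolic simplex, or the Aomoto polylogarithm of a pair of simplices, is #P-hard (theorems 6.1 and 6.2).

Several related hardness results are known. Volumes of general polytopes are #P-hard [DF], and so are various mixed volumes [DGH]. Hardness of the solid angle of a cone with many facets follows from the theorem of Brightwell and Winkler on linear extensions [BW]. In that case the difficulty is encoded in the combinatorics of the cone, whereas all simplicial cones of a given dimension are combinatorially the same. The closest result I know is the theorem of Baldoni, Berline, De Loera, Köppe and Vergne [BBDKV] that integration of polynomials of unbounded degree over a simplex is NP-hard. I have not found in the literature a hardness result for any of the functions listed above.

The main construction is given in section 3. We deform the orthant along the edges of a graph. The Taylor coefficients of the resulting integral are sums over multisets of edges, and each uncovered vertex contributes the factor
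$$
\int_0^\infty e^{-x^2/2+zx}\,dx .
$$
This factor is positive for real $z$, but it has a complex zero. At this zero only perfect matchings survive in the relevant coefficient. We reach it by interpolation from real cones of dimension one higher. Interpolation as a tool for reductions goes back to Valiant [V2]. In our case it costs only a linear number of digits, which leads to the exponential lower bounds.

Section 4 contains the algorithm. Sections 5 and 6 treat the Euclidean, hyperbolic and projective problems.

## 2 Permanents and Taylor coefficients

**1. The model of computation.** The input consists of rational numbers of total binary length $L$ and an integer $b$. To *compute* a real number means to output a rational number within $2^{-b}$ of it. We write "poly" for a polynomial in $L$ and $b$. A problem is *#P-hard* if an oracle for it allows one to compute any function in #P in polynomial time. The notation $\|\cdot\|$ means the operator norm, and $[t^k]f$ is the coefficient of $t^k$ in $f$.

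Suppose that $(1+\eta)^{-1}A\le A'\le(1+\eta)A$ as quadratic forms. Then the same is true for all principal submatrices. So passing from $A$ to $A'$ changes their determinants, and the values of $Z$ and $\alpha$ on them, by factors $(1+\eta)^{O(d)}$. A Cholesky factorization can be approximated in polynomial time. It therefore makes no difference whether we specify a simplex by a Gram matrix or by rational coordinates.

The *exponential time hypothesis* (ETH) says that for some $\gamma>0$ no algorithm decides 3-SAT with $n$ variables in time $2^{\gamma n}$. Its *randomized version* (rETH) says the same for bounded error randomized algorithms.

We use two known results. Let $W$ be a square matrix with $m$ nonzero entries.

* Computing $\operatorname{per}W$ for matrices with entries $0,1$ is #P-hard [V1].
* Under ETH the permanent of matrices with entries $0,\pm1$ cannot be computed in time $2^{o(m)}$. Under rETH this holds for randomized algorithms as well. See [DHMTW], theorem 1.3, which is proved by reductions of linear size from 3-SAT.

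**2. Graphs of degree three.** Call a symmetric $n\times n$ matrix $B$ *sparse* if $n$ is even, the diagonal is zero, the entries are $0,\pm1$, and each row has at most three nonzero entries. Then $\|B\|\le3$. We regard $B$ as a weighted graph. Its hafnian $\operatorname{haf}B$ is the sum, over all perfect matchings, of the products of the weights of the edges.

**Lemma 2.1.** *Given a square matrix $W$ with entries $0,\pm1$, of which $m\ge1$ are nonzero, one can construct in polynomial time a sparse matrix $B$ of size $O(m)$ with $\operatorname{haf}B=\operatorname{per}W$. If $W$ is nonnegative, so is $B$.*

**Proof.** We may assume that $W$ has no zero row or column. Start with the weighted bipartite graph of $W$. If a vertex $v$ has degree at least four, replace it by a path $v'-w-v''$ with edges of weight $1$. Attach two of the old edges at $v$ to $v'$, and the others to $v''$.

A perfect matching of the new graph matches $w$ with one of $v',v''$, and covers the other one by an old edge. So the hafnian does not change. The degrees of $v',w,v''$ are $3$, $2$ and $\deg v-1$. Hence after at most $2m$ steps all degrees are at most three. ∎

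**3. Recovering Taylor coefficients from approximate values.**

**Lemma 2.2.** *Let $f(u,t)$ be holomorphic near the bidisc $|u|,|t|\le1000$ and bounded there by $M$. Let $p$ be a polynomial of degree at most $N$ in each variable such that*
$$
|p(i/N,j/N)-f(i/N,j/N)|\le\eta,\qquad 0\le i,j\le N .
$$
*Then for $0\le r,k\le N$ one has*
$$
\bigl|[u^rt^k]p-[u^rt^k]f\bigr|\le119^N\eta+8^{-N}M .
$$

**Proof.** Consider the Lagrange polynomials for the nodes $0,1/N,\dots,1$. The sum of the absolute values of the coefficients of the $j$-th one is at most $(2N)^N/(j!\,(N-j)!)$. Summation over $j$ gives $(4N)^N/N!\le(4e)^N$. Thus a polynomial of degree at most $N$ in each variable which is bounded by $1$ on the grid has coefficients bounded by $(4e)^{2N}<119^N$.

Let $f_N$ be the part of the Taylor series of $f$ of degree at most $N$ in each variable. By the Cauchy inequalities $|f-f_N|\le1000^{-N}M$ on $[0,1]^2$. Apply the previous bound to $p-f_N$ and use $119/1000<1/8$. ∎

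## 3 Main construction

**1. The half-line Gaussian moments.** Consider the entire functions
$$
\mu_r(z):=\int_0^\infty x^re^{-x^2/2+zx}\,dx,\qquad r=0,1,2,\dots
$$
The first one is $\mu_0(z)=\sqrt{\pi/2}\,e^{z^2/2}\operatorname{erfc}(-z/\sqrt2)$. Integrating the derivative of $e^{-x^2/2+zx}$ with respect to $x$ we get
$$
\mu_0'(z)=\mu_1(z)=1+z\mu_0(z).\tag{1}
$$
Put $m_r:=\mu_r(0)$. Then $m_0=\sqrt{\pi/2}$, $m_1=1$ and $m_{r+2}=(r+1)m_r$.

**Lemma 3.1.** *There is a number $z_0\in\mathbb C$, computable in polynomial time, such that $\mu_0(z_0)=0$ and $\mu_1(z_0)=1$.*

**Proof.** The function $\mu_0$ has order at most two. If it had no zeros, it would be equal to $e^{p}$ for a polynomial $p$. Then (1) gives $p'(z)-z=e^{-p(z)}$. The right hand side is a polynomial only for constant $p$, and for constant $p$ the equality fails.

So there is a zero $z_0$. By (1) it is simple and $\mu_1(z_0)=1$. The series $\mu_0(z)=\sum m_rz^r/r!$ can be evaluated in polynomial time on any fixed disc. Newton's method, started at a fixed sufficiently close rational point, therefore computes $z_0$ in polynomial time. ∎

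We fix $z_0$ once and for all.

**2. A formula for the hafnian.** Let $B$ be a sparse matrix of size $n=2k$. Set
$$
Q(x):=\sum_{i<j}B_{ij}x_ix_j,\qquad
F(z,t):=\int_{\mathbb R_+^n}\exp\Bigl(-\frac{|x|^2}2+z\sum_ix_i+tQ(x)\Bigr)dx .
$$
For $|t|\le1/6$ one has $|tQ(x)|\le|x|^2/4$. So $F$ is holomorphic near $\mathbb C\times\{|t|\le1/6\}$, and
$$
|F(z,t)|\le\bigl(2\sqrt\pi\,e^{|z|^2}\bigr)^n\qquad\text{for }|t|\le1/6 .\tag{2}
$$
Define
$$
a_r:=[z^rt^k]F=\frac1{r!\,k!}\int_{\mathbb R_+^n}\Bigl(\sum_ix_i\Bigr)^rQ(x)^ke^{-|x|^2/2}\,dx .\tag{3}
$$

**Proposition 3.2.** *One has*
$$
\operatorname{haf}B=[t^k]F(z_0,t)=\sum_{r\ge0}a_rz_0^r .
$$
*There is an absolute constant $C_1$ such that the terms with $r>C_1n$ contribute less than $1/8$.*

**Proof.** Expanding $Q^k$ we get
$$
[t^k]F(z,t)=\sum_{\mathbf n}\ \prod_e\frac{B_e^{\,n_e}}{n_e!}\ \prod_{v=1}^n\mu_{\deg v}(z).
$$
Here $\mathbf n=(n_e)$ runs through the multisets of $k$ edges, and $\deg v$ is the degree of the vertex $v$ in this multiset.

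At $z=z_0$ a term vanishes unless all degrees are positive. The sum of the $n$ degrees is $2k=n$, so in that case all of them are equal to $1$. Thus $\mathbf n$ is a perfect matching, and the product over the vertices is $\mu_1(z_0)^n=1$.

Now apply the Cauchy inequality on the torus $|z|=2|z_0|$, $|t|=1/6$. By (2)
$$
|a_r|\,|z_0|^r\le6^k\bigl(2\sqrt\pi\,e^{4|z_0|^2}\bigr)^n\,2^{-r}.
$$
This gives the second assertion. ∎

The hafnian is an integer. So it can be recovered in polynomial time from the numbers $a_r$, $r\le C_1n$, known to $O(n)$ binary digits after the point.

**3. A family of simplicial cones.** Because of the linear term, $F$ is not of the form $Z(A)$. We replace this term by an additional generator of the cone. Let $q:=\lceil\sqrt n\,\rceil$, let $\mathbf 1$ be the column of $n$ ones, and set
$$
A(u,t):=\begin{pmatrix}1&-\dfrac uq\,\mathbf 1^T\\[2mm]-\dfrac uq\,\mathbf 1&I-tB\end{pmatrix}.
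$$
Then $\|A(u,t)-I\|\le|u|+3|t|$.

**Theorem 3.3.** *Fix $0<\delta<1/2$. There are a constant $C$ and a polynomial time algorithm which computes the hafnian of a sparse $n\times n$ matrix $B$ from $O(n^2)$ solid angles $\alpha(A)$, each given with error at most $2^{-Cn}$.*

*The matrices $A$ have size $n+1$, their entries have $O(\log n)$ bits, and $\|A-I\|\le\delta$. If $B$ is nonnegative, one can take the off-diagonal entries of $A$ all nonpositive, or all nonnegative.*

**Proof.** For complex $|u|\le1/4$, $|t|\le1/12$ the real part of $A(u,t)$ is at least $I/2$. Hence $Z(A(u,t))$ is holomorphic near this bidisc and bounded on it by $\pi^{(n+1)/2}$. Separating the first coordinate $y$ we get
$$
Z(A(u,t))=\int_0^\infty e^{-y^2/2}F(uy/q,t)\,dy .
$$
Therefore
$$
[u^rt^k]Z(A(u,t))=\nu_ra_r,\qquad \nu_r:=\int_0^\infty(y/q)^re^{-y^2/2}dy=\frac{m_r}{q^r}.
$$
Restricting the last integral to $[q,2q]$ and using $q\le2\sqrt n$, we find
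$$
\nu_r\ge e^{-8n}\qquad\text{for every } r.\tag{4}
$$

Fix a rational number $\rho\ne0$ with $|\rho|\le\min(\delta/4,\,1/12000)$. Lemma 2.2 applies to
$$
f(u,t):=Z(A(\rho u,\rho t)),\qquad M=\pi^{(n+1)/2},
$$
and $[u^rt^k]f=\rho^{r+k}\nu_ra_r$. By (4), for $r\le C_1n$ the factor in front of $a_r$ is at least $2^{-O(n)}$ in absolute value. By proposition 3.2 it is therefore enough to find these coefficients of $f$ with error $2^{-C_2n}$, where $C_2$ depends only on $\delta$.

Choose $N=O(n)$ so that $N\ge\max(C_1n,k)$ and $8^{-N}M\le2^{-C_2n-1}$. Put $\eta:=119^{-N}2^{-C_2n-1}$, so that $\log(1/\eta)=O(n)$. By lemma 2.2 it suffices to know $f$ at the $(N+1)^2$ points of the grid with error $\eta$.

At these points the matrix $A=A(\rho u,\rho t)$ is real, has entries with $O(\log n)$ bits and satisfies $\|A-I\|\le\delta$. The ratio
$$
Z(A)/\alpha(A)=(2\pi)^{(n+1)/2}/\sqrt{\det A}
$$
is computable in polynomial time and is at most $2^{O(n)}$. So $O(n)$ digits of $\alpha(A)$ suffice. The last assertion follows by choosing $\rho>0$ or $\rho<0$. ∎

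**4. Lower bounds for solid angles.**

**Theorem 3.4.** *Fix $0<\delta<1/2$ and consider symmetric rational $d\times d$ matrices $A$ with $\|A-I\|\le\delta$.*

*a) Computing $\alpha(A)$ is #P-hard, already for $b=O(d)$.*

*b) Under ETH no algorithm computes $\alpha(A)$ in time $2^{o(d)}\,\mathrm{poly}$.*

*c) Under rETH no randomized algorithm approximates $\alpha(A)$ with relative error $\varepsilon$, with probability at least $2/3$, in time $\varepsilon^{-o(1)}L^{O(1)}$.*

**Proof.** Lemma 2.1 and theorem 3.3 reduce a permanent with $m$ nonzero entries to $O(m^2)$ solid angles with $d=O(m)$ and $b=O(d)$. Together with the results recalled in s. 2.1 this gives a) and b).

For c) take $\varepsilon=2^{-Cd}$. Since $\alpha(A)\le1$, relative error $\varepsilon$ implies absolute error $\varepsilon$. Run the algorithm $O(\log m)$ times for each matrix and take the median. Then with high probability all answers are accurate, and the permanent is computed in time $2^{o(m)}$. ∎

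**Remark.** One has $\alpha(A\oplus I_r)=2^{-r}\alpha(A)$. So we may enlarge the matrices of theorem 3.3 to size $2^{O(\sqrt n)}$. It follows that under rETH even $(\log d)^2$ significant digits of a $d$-dimensional solid angle cannot be found in randomized polynomial time. By [AK], $O(\log d)$ significant digits can.

## 4 The Schläfli formula and the upper bound

**1. The differential of the solid angle.** For $S\subset\{1,\dots,d\}$ let $A_S$ be the corresponding principal submatrix. One has $\alpha(A_S)=1/2$ for $|S|=1$, and we put $\alpha(A_\emptyset)=1$. For $i,j\in S$ let $\theta^S_{ij}$ be the dihedral angle of the cone $A_S$ at the face $S\setminus\{i,j\}$. If $(\sigma_{ij})=A_S^{-1}$, then
$$
\cos\theta_{ij}^S=-\frac{\sigma_{ij}}{\sqrt{\sigma_{ii}\sigma_{jj}}}.
$$
In our normalization the Schläfli formula [S] reads
$$
d\alpha(A_S)=\frac1{2\pi}\sum_{\{i,j\}\subset S}\alpha(A_{S\setminus\{i,j\}})\,d\theta^S_{ij}.\tag{5}
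$$
The idea of computing orthant probabilities by such differential equations is due to Plackett [P]. Koyama and Takemura [KT] integrate numerically a system of rank $2^d$. We need a bound for the number of bit operations which is valid also for almost degenerate cones.

**2. The algorithm.**

**Theorem 4.1.** *The numbers $\alpha(A_S)$ for all $|S|\le c$ can be computed in time $\sum_{i\le c}\binom di\cdot\mathrm{poly}$. In particular $\alpha(A)$ can be computed in time $2^d\,\mathrm{poly}$.*

The proof uses only that these submatrices $A_S$ are positive definite.

**Proof.** Put $\alpha_S(s):=\alpha(A_S+sI)$ for $2^{-T}\le s\le2^T$, where the integer $T$ will be chosen later. There is a polynomial $P=P(L)$ such that the eigenvalues of all $A_S$ lie in $[2^{-P},2^{P}]$. After increasing $P$, the perturbation estimate from s. 2.1 gives
$$
|\alpha_S(2^{-T})-\alpha(A_S)|\le2^{P-T},\qquad|\alpha_S(2^T)-2^{-|S|}|\le2^{P-T}.
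$$

*Step* 1. Let $\theta(s)$ be the angle $\theta^S_{ij}$ for the matrix $A+sI$, and put $D_S:=\det(A_S+sI)$. Then
$$
\theta'=\frac{\sigma_{ij}'-\frac12\sigma_{ij}\,(\sigma_{ii}'/\sigma_{ii}+\sigma_{jj}'/\sigma_{jj})}{\sqrt{\sigma_{ii}\sigma_{jj}-\sigma_{ij}^2}},
$$
$$
\sigma_{ii}=\frac{D_{S\setminus\{i\}}}{D_S},\qquad\sigma_{ii}\sigma_{jj}-\sigma_{ij}^2=\frac{D_{S\setminus\{i,j\}}}{D_S}.
$$
The polynomials $D$ have only negative roots. So $\theta'$ is holomorphic for $\operatorname{Re}s>0$.

Take an interval $[2^l,2^{l+1}]$ with $-T\le l<T$, and the disc of radius $2^l$ around its midpoint. On this disc $\operatorname{Re}s\ge2^{l-1}$, so the displayed formulas bound $\log|\theta'|$ from above by a polynomial in $L$ and $T$. On the interval the Taylor series of $\theta'$ at the midpoint converges at least as fast as a geometric series with ratio $1/2$. Its coefficients are rational multiples of a single square root, and are computable in polynomial time.

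We can therefore construct, in time polynomial in $L$ and $T$, a function $p^S_{ij}$ which on each such interval is a polynomial with dyadic coefficients, and for which
$$
\int_{2^{-T}}^{2^T}\Bigl|p_{ij}^S-\frac{\theta'}{2\pi}\Bigr|\,ds\le2^{-T}.
$$
The function $\cos^2\theta$ is rational in $s$ of degree at most $2d$. Hence $\theta$ is either constant or takes each value at most $2d$ times. Its total variation is thus at most $2\pi d$, and so $\int|p_{ij}^S|\,ds\le d+1$.

*Step* 2. Define by induction on $|S|$
$$
\tilde\alpha_S(s):=2^{-|S|}-\sum_{\{i,j\}\subset S}\int_s^{2^T}\tilde\alpha_{S\setminus\{i,j\}}(y)\,p^S_{ij}(y)\,dy .
$$
Let $E_r$ be the maximum of $|\tilde\alpha_S(s)-\alpha_S(s)|$ over all $s$ and all $S$ with $|S|=r$. Then $E_0=E_1=0$. Using (5) and $0\le\alpha_S\le1$ we get
$$
E_r\le2^{P-T}+d^2\bigl(2^{-T}+(d+1)E_{r-2}\bigr).
$$
So for $T=b+P+O(d\log d)$ the number $\tilde\alpha_S(2^{-T})$ is within $2^{-b}$ of $\alpha(A_S)$.

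*Step* 3. We compute the functions $\tilde\alpha_S$ exactly, each of them once. Let $N$ bound the degrees of the $p^S_{ij}$. On each of the $2T$ intervals $\tilde\alpha_S$ is a polynomial of degree at most $N':=d(N+1)$.

The recursion has at most $d$ levels. At each level the common denominator of the coefficients is multiplied by $N'!$ and by a power of two with polynomially bounded exponent. The bound for their absolute values is multiplied by at most $2^{\mathrm{poly}}$. So all numbers have polynomial length, and each set $S$ costs polynomial time. ∎

## 5 Intrinsic volumes of Euclidean simplices

The $j$-th intrinsic volume of a polytope $K$ is
$$
V_j(K)=\sum_{\dim F=j}\operatorname{vol}_j(F)\,\gamma(F),\tag{6}
$$
where $\gamma(F)$ is the solid angle of the normal cone at the face $F$. It does not depend on the ambient space. For a $d$-simplex $V_d$ is the volume, $2V_{d-1}$ is the surface area, and $V_1$ is an explicit multiple of the mean width.

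We will also use the Gaussian formula [T]: if $G$ is a matrix with $j$ rows and independent standard Gaussian entries, then
$$
V_j(K)=c_j\,\mathbb E\operatorname{vol}_j(GK).\tag{7}
$$
Here $c_j^{-1}$ is the expected absolute value of the determinant of a $j\times j$ Gaussian matrix, so $c_j\le2$. In particular
$$
V_1(K)=\sqrt{2\pi}\;\mathbb E\max_{x\in K}\langle x,g\rangle
$$
for a standard Gaussian vector $g$.

**1. The mean width.**

**Theorem 5.1.** *Assertions a), b) and c) of theorem 3.4 hold for the intrinsic volume $V_1$ of a $d$-simplex with rational vertices.*

**Proof.** Let $A$ be one of the matrices from theorem 3.3, of size $d$. By s. 2.1 we may assume that $A^{-1}$ is the Gram matrix of vectors $p_1,\dots,p_d\in\mathbb Q^d$, with $1/2\le|p_i|\le2$. For $0<\tau<1$ consider the simplices
$$
K:=\operatorname{conv}(0,p_1,\dots,p_d),\qquad K':=\operatorname{conv}(K,\tau e_{d+1}).
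$$
Let $Y:=\max_i\langle p_i,g\rangle$. Then $\mathbb P(Y\le0)=\alpha(A)$, and
$$
V_1(K')-V_1(K)=\sqrt{2\pi}\;\mathbb E\,(\tau g_{d+1}-Y_+)_+ ,\tag{8}
$$
where $x_+=\max(x,0)$.

The event $Y\le0$ contributes exactly $\tau\alpha(A)$ to (8). The density of $Y$ is at most the sum of the densities of the $\langle p_i,g\rangle$, so it is at most $2d/\sqrt{2\pi}$. Hence the event $Y>0$ contributes at most
$$
2d\;\mathbb E\int_0^\infty(\tau g_{d+1}-y)_+\,dy=\frac{d\tau^2}2 .
$$
Thus
$$
\Bigl|\frac{V_1(K')-V_1(K)}\tau-\alpha(A)\Bigr|\le\frac{d\tau}2 .
$$
Taking $\tau=2^{-Cd}/d$, we get the required $Cd$ digits of $\alpha(A)$ from $O(d)$ digits of $V_1(K)$ and $V_1(K')$. Both numbers are $O(d)$, so a relative error $2^{-O(d)}$ also suffices. The proof of theorem 3.4 now applies. ∎

**2. From $V_1$ to $V_j$.** Let $K\subset\mathbb R^m$ be a polytope in the unit ball which contains the origin. For $j\ge2$ let $\Sigma:=\operatorname{conv}(0,e_1,\dots,e_{j-1})\subset\mathbb R^{j-1}$. Set
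$$
K_\tau:=\operatorname{conv}(\Sigma\cup\tau K)\subset\mathbb R^{j-1}\oplus\mathbb R^m,\qquad0<\tau<1 .
$$

**Lemma 5.2.** *One has*
$$
\Bigl|V_j(K_\tau)-\frac\tau{j!}V_1(K)\Bigr|\le(m+j)^{O(j)}\tau^2 .
$$

**Proof.** We use (7). Almost surely $G\Sigma$ spans a hyperplane $H\subset\mathbb R^j$. Let $\nu$ be its unit normal, and let $[h_-,h_+]\ni0$ be the range of $\langle\nu,\cdot\rangle$ on $GK$.

Let $h$ be a nonzero one of $h_\pm$. Consider the section of $GK_\tau$ at height $\theta\tau h$ over $H$, where $0\le\theta\le1$. It contains a translate of $(1-\theta)G\Sigma$. On the other hand, each of its points has the form
$$
(1-\lambda)Gy+\lambda\tau Gx,\qquad y\in\Sigma,\quad x\in K,\quad\theta\le\lambda\le1 .
$$
Since $0\in\Sigma$, the projection of the section to $H$ lies within distance $\tau\|G\|$ of $(1-\theta)G\Sigma$. The latter set is contained in a ball of radius $\|G\|$. By the Steiner formula the volume of the section therefore differs from $(1-\theta)^{j-1}\operatorname{vol}_{j-1}(G\Sigma)$ by at most $2^{O(j)}\tau\|G\|^{j-1}$. Integrating over the height we get
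$$
\Bigl|\operatorname{vol}_j(GK_\tau)-\frac\tau j\,(h_+-h_-)\operatorname{vol}_{j-1}(G\Sigma)\Bigr|\le2^{O(j)}\tau^2\|G\|^j .
$$

The expectation of the right hand side is at most $(m+j)^{O(j)}\tau^2$. The restriction of $G$ to $\mathbb R^m$ is independent of its restriction to $\mathbb R^{j-1}$. Conditionally on the latter, the expectation of $h_+-h_-$ is $\sqrt{2/\pi}\,V_1(K)$. So the main term of $V_j(K_\tau)$ is $\tau V_1(K)$ times a constant depending only on $j$. If $K$ is a unit segment starting at the origin, then $K_\tau$ is a $j$-simplex of volume $\tau/j!$. This determines the constant. ∎

**Theorem 5.3.** *Fix $\delta>0$. Let $j(d)$ be an integer function, computable in time polynomial in $d$, such that $1\le j(d)\le d-d^\delta$ for all large $d$. Then computing $V_{j(d)}$ of a $d$-simplex is #P-hard.*

**Proof.** We reduce from theorem 5.1. After a translation and a dilation, a given $m$-simplex has a vertex at the origin and lies in the unit ball. Choose a sufficiently large $d\ge m^{1/\delta}$, polynomially bounded in $m$, and put $j=j(d)$. Then $d-j+1\ge m$.

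Add vertices $\eta e_i$ in new coordinate directions until the simplex has dimension $d-j+1$, and call the result $K$. By the formula (8) each new vertex changes $V_1$ by at most $\eta$. If $j=1$ we are done. Otherwise $K_\tau$ is a $d$-simplex, and lemma 5.2 recovers $V_1(K)$ from $V_j(K_\tau)$. The numbers $\eta$ and $\tau$ need only polynomially many bits. ∎

**3. Small codimension.** Counting cliques of size $c$ in a graph with $n$ vertices is #W[1]-complete [FG]. Under ETH their existence cannot be decided in time $f(c)\,n^{o(c)}$ for any computable function $f$ [CHKX].

**Theorem 5.4.** *a) The intrinsic volume $V_{d-c}$ of a $d$-simplex can be computed in time $\min(d^c,2^d)\,\mathrm{poly}$.*

*b) This problem is #W[1]-hard in the parameter $c$. Under ETH it cannot be solved in time $f(c)\,d^{o(c)}\,\mathrm{poly}$ for any computable function $f$.*

**Proof.** The normal cones in (6) are spanned by the $c$-element subsets of the $d+1$ outer normals. So a) follows from theorem 4.1. To prove b) we assume $c\ge3$ and proceed in three steps.

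*Step* 1. Let $u_1,\dots,u_d$ be a basis with Gram matrix $A$, and put $u_0:=-u_1-\dots-u_d$. Consider the simplex
$$
K(A):=\{y:\ \langle u_0,y\rangle\le1,\ \ \langle u_i,y\rangle\le0\ \text{ for }1\le i\le d\}.
$$
For $S\subset\{0,\dots,d\}$ with $|S|=c$ let $A_S$ be the Gram matrix of the $u_i$, $i\in S$. The face with these outer normals has volume
$$
\frac1{(d-c)!}\sqrt{\frac{\det A_S}{\det A}} .
$$
For $0\notin S$ this is Jacobi's identity for the complementary minor of $A^{-1}$. The general case follows by moving the origin to a vertex of the face, since any $d$ of the vectors $u_i$ have the same Gram determinant.

Set $\omega(X):=\det X\cdot Z(X)$. Then (6) becomes
$$
(2\pi)^{c/2}(d-c)!\,\sqrt{\det A}\;V_{d-c}(K(A))=\sum_{|S|=c}\omega(A_S).\tag{9}
$$

*Step* 2. Let $\Gamma$ be a graph with $n$ vertices. Put $d=3cn$ and $(w_1,w_2,w_3)=(1,1,-2)$. We index the vectors $u_1,\dots,u_d$ by triples $(v,i,a)$, where $v$ is a vertex of $\Gamma$, $i\in\{1,\dots,c\}$ is a *color*, and $a\in\{1,2,3\}$.

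For a set $E$ of unordered pairs of distinct colors define a symmetric matrix $B^E$. Its entry at $(v,i,a),(v',i',a')$ is $w_aw_{a'}$ if $vv'$ is an edge of $\Gamma$ and $\{i,i'\}\in E$, and is zero otherwise. Then $\|B^E\|\le2d$. So $A^E:=I-tB^E$ is positive definite for $0<t\le1/(4d)$.

The rows of $B^E$ have sum zero. Therefore $\langle u_0,u_l\rangle=-1$ for $l\ge1$ and $\langle u_0,u_0\rangle=d$, independently of $E$.

Take the sum of (9) for the matrices $A^E$ over all $E$, with the signs $(-1)^{|E|}$. The contribution of a set $S$ cancels unless, for every pair of colors, $S$ contains two elements of these colors lying over an edge of $\Gamma$. Since $|S|=c$, such a set does not contain $0$, has one element of each color, and lies over a clique. So the sum is equal to
$$
c!\cdot\#\{\text{cliques of size }c\text{ in }\Gamma\}\cdot\kappa_c(t),\tag{10}
$$
where
$$
\kappa_c(t):=\sum_{a\in\{1,2,3\}^c}\ \sum_E(-1)^{|E|}\,\omega(I-tX^{a,E}).
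$$
Here $X^{a,E}$ is the $c\times c$ matrix with the entries $w_{a_i}w_{a_j}$ for $\{i,j\}\in E$ and zeros elsewhere.

*Step* 3. Let us show that $\kappa_c$ is not identically zero. Let $X=(x_{ij})$ be a variable symmetric $c\times c$ matrix with zero diagonal. The alternating sum over $E$ retains just those monomials of $\omega(I-X)$ which contain all the variables $x_{ij}$. Put $e=\binom c2$ and let $\beta_c$ be the coefficient of $\prod_{i<j}x_{ij}$ in $\omega(I-X)$. Then
$$
\kappa_c(t)=\pm\bigl(2+(-2)^{c-1}\bigr)^c\beta_c\,t^e+O(t^{e+1}).
$$
The first factor is nonzero because $c\ge3$.

The squarefree monomials in $\det(I-X)$ come from the permutations without cycles of length two. Each cycle of length at least three contributes the sign $-1$. The complementary monomial in $Z(I-X)$ has the coefficient $\prod_im_{\deg i}$. Here $\deg i=c-1$ for the fixed points of the permutation, and $\deg i=c-3$ otherwise. Since $m_{c-1}=(c-2)m_{c-3}$, the exponential formula gives
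$$
\frac{\beta_c}{m_{c-3}^{\,c}}=c!\,[y^c]\exp\Bigl((c-2)y-\sum_{l\ge3}\frac{y^l}l\Bigr)=c!\,[y^c]\,(1-y)\,e^{(c-1)y+y^2/2}.
$$
Write $e^{(c-1)y+y^2/2}=\sum h_ry^r/r!$. The numbers $h_r$ are positive and satisfy $h_{r+1}=(c-1)h_r+rh_{r-1}$. So the last expression is
$$
h_c-ch_{c-1}=(c-1)h_{c-2}-h_{c-1}=-(c-2)h_{c-3}\ne0 .
$$

The function $\kappa_c$ is holomorphic and explicitly bounded for $|t|\le1/(8c)$. Hence one can compute positive rational numbers $t_c,\gamma_c$, depending only on $c$, such that $|\kappa_c(t)|\ge\gamma_ct^e$ for $0<t\le t_c$.

Choose $t=\min(t_c,1/(4d))$ and evaluate $\kappa_c(t)$ by theorem 4.1. Then (10) gives the number of cliques from $2^e$ values of $V_{d-c}$, in time $f(c)\,n^{O(1)}$. The parameter $c$ is unchanged, so both assertions of b) follow. ∎

## 6 Hyperbolic simplices and Aomoto polylogarithms

Denote by $\Delta_n$ the simplex $\{x\in\mathbb R_+^n:\sum x_i=1\}$ with the measure $dx=dx_1\cdots dx_{n-1}$. In this section we use lemma 2.2 in a weaker form. Suppose that a function on a fixed bidisc is bounded by $2^{\mathrm{poly}}$. After rescaling the variables, the lemma computes its Taylor coefficients of polynomially bounded order from its values at rational points in polynomial time.

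**1. Hyperbolic volume.**

**Theorem 6.1.** *Computing the volume of a compact hyperbolic simplex, given by its vertices in the Klein model, is #P-hard.*

**Proof.** Keep the notation $B$, $Q$, $n=2k$ of s. 3.2. For small $s>0$ and small real $t$, take the simplex with the vertices $0,p_1,\dots,p_n$ in the unit ball of $\mathbb R^n$, where the $p_i$ have Gram matrix $s(I-tB)$. The hyperbolic volume element is $(1-|y|^2)^{-(n+1)/2}dy$. So the volume of this simplex is $s^{n/2}\sqrt{\det(I-tB)}\;H(s,t)$, where
$$
H(s,t):=\int_{x\ge0,\ \sum x_i\le1}\bigl(1-s|x|^2+2stQ(x)\bigr)^{-(n+1)/2}dx .
$$
The function $H$ is holomorphic and bounded by $2^{(n+1)/2}$ for $|s|\le1/4$, $|t|\le1/3$, and $H(0,t)=1/n!$. The vertices stay away from the boundary of the ball, so they can be replaced by rational approximations of polynomial length. Thus an oracle for the volume gives the Taylor coefficients of $H$. One has
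$$
[s^{l+k}t^k]H=\frac{(-2)^k}{l!\,k!\,(2l+2n)}\prod_{i=0}^{l+k-1}\Bigl(\frac{n+1}2+i\Bigr)\cdot\int_{\Delta_n}|x|^{2l}Q(x)^k\,dx .
$$
So we can compute $\int_{\Delta_n}p(|x|^2)\,Q(x)^k\,dx$ for any rational polynomial $p$, in time polynomial in its degree and length.

On the other hand, integrating (3) along the rays we get
$$
a_r=\frac{m_{r+2n-1}}{r!\,k!}\int_{\Delta_n}|x|^{-r-2n}\,Q(x)^k\,dx .
$$
On $\Delta_n$ the number $y:=1-|x|^2$ lies in $[0,1-1/n]$, and $|x|^{-r-2n}=(1-y)^{-n-r/2}$. The binomial series for this function has positive coefficients. Comparing with its value at $y=1-1/(2n)$, we see that the remainder after $N$ terms is at most
$$
(2n)^{n+r/2}e^{-N/(2n)}.
$$
Hence polynomially many terms give each $a_r$, $r\le C_1n$, with the precision required after proposition 3.2. This computes $\operatorname{haf}B$, and lemma 2.1 completes the proof. ∎

**Remark.** The proof uses simplices of small diameter. It does not apply to ideal simplices, and I do not know the complexity of their volume.

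**2. The Aomoto polylogarithm.** Let $C$ be an invertible $N\times N$ matrix with positive entries, and put $\ell_i(x):=(Cx)_i$. The coordinate hyperplanes and the hyperplanes $\ell_i=0$ form a pair of simplices in $\mathbb P^{N-1}$. Its Aomoto polylogarithm [A2], for a suitable orientation of $\Delta_N$, is
$$
\Lambda(C):=\int_{\Delta_N}d\log\frac{\ell_2}{\ell_1}\wedge\dots\wedge d\log\frac{\ell_N}{\ell_1}=\det C\cdot\mathcal I(C),\qquad\mathcal I(C):=\int_{\Delta_N}\frac{dx}{\ell_1\cdots\ell_N}.
$$

**Theorem 6.2.** *Computing $\Lambda(C)$ for invertible matrices with positive rational entries is #P-hard.*

**Proof.** An oracle for $\Lambda$ computes $\mathcal I(C)$ for every rational matrix with entries in $[1/2,3/2]$, invertible or not. Indeed, replacing $C$ by $C+\eta I$ with $\eta>0$ changes $\mathcal I$ by at most $N2^{N+1}\eta$. Among any $N+1$ small rational values of $\eta$ at least one gives a nonzero determinant. Being a rational number of polynomial length, this determinant is at least $2^{-\mathrm{poly}}$ in absolute value.

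Let $W$ be an $n\times n$ matrix with entries $0,1$. Put $N=n^2$ and define
$$
C(z,u)_{(a,i),(a',j)}:=1-zu^{i+j}W_{aa'},\qquad1\le a,a',i,j\le n .
$$
The function $\mathcal I(C(z,u))$ is holomorphic and bounded by $2^N$ for $|z|\le1/2$, $|u|\le1$. Its coefficient at $z^n$ is a polynomial $R(u)$ of degree at most $2n^2$. By lemma 2.2 the oracle gives the coefficients of $R$, and hence its value at $\zeta=e^{2\pi\sqrt{-1}/(n+1)}$. We claim that
$$
R(\zeta)=\frac{\operatorname{per}W}{(N+n-1)!}.\tag{11}
$$

Set $y_a:=-\sum_j\zeta^jx_{(a,j)}$. On $\Delta_N$, for $u=\zeta$, one has $\ell_{(a,i)}=1+z\zeta^i(Wy)_a$. We will use twice the congruence
$$
\prod_{i=1}^n(1+\zeta^iX)^{-1}\equiv1+X\pmod{X^{n+1}}.\tag{12}
$$
First, it shows that the coefficient of $z^n$ in the integrand is $\prod_a(Wy)_a$. This is a homogeneous polynomial of degree $n$ in $x$. So its integral over $\Delta_N$ is equal to its expectation for independent standard exponential variables $x_{(a,j)}$, divided by $(N+n-1)!$.

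For this distribution the $y_a$ are independent, and $\mathbb E\,e^{Xy_a}$ is the left hand side of (12). Thus $\mathbb E\,y_a=1$ and $\mathbb E\,y_a^r=0$ for $2\le r\le n$. So in $\prod_a(Wy)_a$ only the monomial $y_1\cdots y_n$ has nonzero expectation. Its coefficient is $\operatorname{per}W$, which proves (11). ∎
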